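\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\spr}{\mathrm{sp}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Normal forms and growth for arbitrary finite set-theoretic
solutions of the Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the structure monoid of a finite set-theoretic solution $(X,r)$ of the
Yang-Baxter equation, assuming neither bijectivity nor any form of non-degeneracy.

The main theorem states that this monoid always has a regular language of normal
forms, so that the structure algebra has a rational Hilbert series. We also show
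that the exponential growth rate is the spectral radius of an explicit graph on
$X\times X$. If this radius is $1$, the Gelfand-Kirillov dimension is an integer.
Otherwise the monoid contains a free submonoid of rank two.
\end{abstract}

\section*{Introduction}

The problem of understanding the set-theoretic solutions of the Yang-Baxter
equation was posed by Drinfeld \cite{Dr}. Such a \emph{solution} consists of a
non-empty set $X$ and a map $r(x,y)=(\lambda_x(y),\rho_y(x))$ from $X\times X$ to
itself with
\[
(r\times\id)(\id\times r)(r\times\id)=(\id\times r)(r\times\id)(\id\times r).
\]
It is \emph{left} (respectively \emph{right}) \emph{non-degenerate} if all
$\lambda_x$ (respectively all $\rho_y$) are bijective. It is \emph{involutive},
\emph{idempotent} or \emph{cubic} if $r^2=\id$, $r^2=r$ or $r^3=r$, respectively.
The basic algebraic objects attached to a solution are its \emph{structure monoid}
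\[
M=M(X,r)=\langle X\mid xy=\lambda_x(y)\rho_y(x)\text{ for all }x,y\in X\rangle
\]
and its \emph{structure algebra} $K[M]$ over a field $K$. We write $M_n$ for the
set of elements of length $n$.

For finite non-degenerate involutive solutions, Gateva-Ivanova and Van den Bergh
\cite{GV} showed that $K[M]$ closely resembles a polynomial ring; see also
\cite{ESS}. Jespers, Kubat and Van Antwerpen \cite{JKV} proved that it is
Noetherian of finite Gelfand-Kirillov dimension for all finite bijective
non-degenerate solutions. Together with Colazzo \cite{CJKV}, they proved left
Noetherianity and computed this dimension for all finite left non-degenerate
solutions, and they treated the degenerate solutions in which $\rho_y$ does not
depend on $y$. Regular normal forms for non-degenerate monoids of skew type were
obtained in \cite{CO}, and growth series for quandles are studied in \cite{DS,DFL}.

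Without non-degeneracy the picture is different. The identity map gives a free
monoid, and by Yang \cite{Ya} every single-vertex higher-rank graph is a structure
monoid. Lebed \cite{Le} showed that, for an idempotent solution, each element of
$M$ has a unique representative in which $r$ fixes all adjacent pairs. For
involutive solutions, rationality of the Hilbert series is a special case of a
theorem of Hai \cite{Hai} and Davydov \cite{Da} on Hecke operators. Cvetko-Vah and
Verwimp \cite{CV} produced degenerate idempotent and cubic solutions from skew
lattices, and pointed out how little is known about degenerate solutions in
general.

In this paper the only assumption is that $X$ is finite. The usual tool of the
theory, the derived rack of \cite{So,LYZ}, is built from the maps
$\lambda_x^{-1}$ and is therefore not available. We attach a rack colouring to
each long \emph{element} of $M$ instead, and use it to split off a canonical left
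factor of bounded length. One ingredient comes from the theory of Hurwitz spaces:
a long block of equal entries can be moved through a tuple, and conjugated,
without affecting the other entries. This device goes back to Conway and Parker;
see \cite[Appendix]{FV} and \cite{EVW}.

The plan of the paper is the following. Section 1 reduces the study of $M$ to
words on which the whole braid group acts. In Section 2 we use Ramsey's theorem
to find in such words a substitute for blocks of equal entries. Section 3 contains
the construction of the colouring. In Section 4 we prove the main result.

\begin{thmA}
Let $(X,r)$ be a finite solution. Then there is a regular language over $X$ which
contains exactly one representative of each element of $M(X,r)$. In particular,
the Hilbert series $\sum_n|M_n|t^n$ of $K[M]$ is rational.
\end{thmA}

The constants in this proof are very large, but the growth of $M$ can be read
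directly from the table of $r$. Let $\Lambda=\Lambda(X,r)$ be the directed graph
with vertex set $X\times X$ and with an edge
\[
(x,y)\longrightarrow(x',y')\qquad\text{whenever}\qquad r(y,x')=(x,y').
\]
Its adjacency matrix is a partial transpose of the matrix of $r$, and we denote
its spectral radius by $\spr(\Lambda)$. In Section 5 we obtain the second result.

\begin{thmB}
Let $(X,r)$ be a finite solution. Then $\lim_n|M_n|^{1/n}=\spr(\Lambda)$. If
distinct cycles of $\Lambda$ are disjoint, then the Gelfand-Kirillov dimension of
$K[M]$ is a positive integer. Otherwise $M$ contains a free submonoid of rank two.
\end{thmB}

Thus no finite solution has intermediate growth, and a structure algebra that is
Noetherian or PI has finite integer Gelfand-Kirillov dimension. We finish by
determining which growth rates occur, and by computing the rate for the strong
distributive solutions of \cite{CV}.

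\section{Preliminaries}

Throughout, $(X,r)$ is a finite solution and $M=M(X,r)$. The class in $M$ of a
word $u$ is denoted by $\bar u$. A \emph{constant} is a number depending only on
$|X|$. For standard facts on braids we refer to \cite{KT}.

\subsection{Braids and words}

The positive braid monoid $B_n^+$ acts on $X^n$ from the left, with $\sigma_i$
acting as $r$ in positions $i,i+1$. In the diagram of $\sigma_i$, the strand
starting at $i+1$ passes over the other one. We call the positions of a word its
\emph{strands}. When a braid is applied, a set of strands keeps its name, although
its position and its letters may change.

Let $c_{k,l}\in B_{k+l}^+$ be the braid that \emph{pulls} the last $l$ strands
over the first $k$. Thus $c_{1,l}=\sigma_l\cdots\sigma_1$. For words $u,v$ of
lengths $k,l$, let $\lambda_u(v)$ be the prefix of length $l$ of $c_{k,l}(uv)$.
Then $\lambda_{uu'}=\lambda_u\lambda_{u'}$. The relation
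$c_{k,l}(\alpha\times\beta)=(\beta\times\alpha)c_{k,l}$ shows that $\lambda_u$
commutes with the action of $B_l^+$ and depends only on $\bar u$.

When we say that a braid treats an interval of strands \emph{as one strand}, we
mean that they run parallel in its diagram, without crossing each other.

\subsection{Core words}

A word of length $n$ is a \emph{core word} if it is fixed by some positive power
of the full twist $\Delta_n^2$. Let $C_n$ be the set of these words.

\begin{lemma}\label{lem:core}
The action of $B_n^+$ on $C_n$ extends to the braid group $B_n$. Factors of core
words are core words. The core words representing a given element of $M_n$ form
exactly one $B_n$-orbit.
\end{lemma}

\begin{proof}
Since $\Delta_n^2$ is central, $\sigma_i$ maps $C_n$ to itself. It does so
injectively, because $\Delta_n^2\in B_n^+\sigma_i$. Hence every positive braid
permutes the finite set $C_n$. This gives the first claim and, applied to the full
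twist on the strands of a factor, the second. Some power of $\Delta_n^2$ acts as
a retraction $X^n\to C_n$. This retraction is equivariant and preserves classes
in $M$, which gives the last claim.
\end{proof}

On $C_n$ the braid $\sigma_i^{-1}$ acts as a positive power of $\sigma_i$, so it
also changes only the letters $i$ and $i+1$. A product of core words need not be
a core word, but the following holds.

\begin{lemma}\label{lem:extend}
Let $Z,W$ be words of length $k$ such that $c_{k,k}$ fixes $ZW$. If $Wv$ is a
core word, then so is $ZWv$.
\end{lemma}

\begin{proof}
The block crossings $\kappa_1,\kappa_2$ act on the finite set of triples of words
of a given total length, and they satisfy the braid relation. Let $P$ be the set
of triples that are fixed by $\kappa_1$ and periodic under $\kappa_2$. Define $P'$
by exchanging the two indices. If $\xi\in P$ and $\kappa_2^j\xi=\xi$, then
\[
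\kappa_1^j\kappa_2\xi=\kappa_1^j\kappa_2\kappa_1\xi
=\kappa_2\kappa_1\kappa_2^j\xi=\kappa_2\xi,
\qquad
\kappa_2\kappa_1\kappa_2\xi=\kappa_1\kappa_2\xi .
\]
A map is injective on its periodic points, so $\kappa_1\kappa_2$ maps $P$
injectively to $P'$. By symmetry $\kappa_2\kappa_1$ maps $P'$ injectively to $P$.
Hence the full twist $\kappa_2\kappa_1^2\kappa_2\kappa_1^2$ permutes $P$, and
$(Z,W,v)\in P$ is periodic under it.

The words $W$, $v$ and $Z=\lambda_Z(W)$ are core words. The full twist on all
strands is the product of the full twist of the three blocks and the full twists
inside the blocks. These four braids commute and $ZWv$ is periodic under each of
them, so it is a core word.
\end{proof}

\subsection{Restrictions}

Let $S$ be a set of strands of a core word $u$. Let $\phi_S$ be the positive braid
that pulls $S$ to the front over the other strands, preserving the order within
$S$ and within its complement. Write $\phi_Su=u_Sv$ with $|u_S|=|S|$. We call
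$u_S$ the \emph{restriction} of $u$ to $S$, and $\bar v$ its \emph{cofactor}.
The notation $S<T$ means that all of $S$ lies to the left of all of $T$.

\begin{lemma}\label{lem:restrict}
Let $u\in C_n$ and $\beta\in B_n$.
\begin{itemize}
\item[(i)] Suppose that in a diagram of $\beta$ no strand of $S$ passes under a
strand outside $S$. Then $\beta$ changes the restriction to $S$ by the braid left
after erasing the other strands, and it does not change the cofactor. In
particular, $(u_S)_T=u_T$ for $T\subseteq S$.
\item[(ii)] If $\beta$ treats an interval as one strand, then the factor on this
interval has the same stabilizer before and after $\beta$ is applied. If $S$ lies
in a factor $v$ of $u$, then $u_S$ and $v_S$ have the same stabilizer.
\item[(iii)] Let $T<Y<T'$, where $c_{k,l}$ fixes $u_Y$. Let $Y'$ consist of the
first $l$ strands of $Y$, and $Y''$ of the last $l$. Then $T\cup Y'\cup T'$ and
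$T\cup Y''\cup T'$ have the same restriction and the same cofactor.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $S'$ be the set of final positions of $S$. The diagram splits into two
layers, so $\phi_{S'}\beta=(\beta_1\times\beta_2)\phi_S$, where $\beta_1,\beta_2$
are the braids in the layers. For the last claim, apply this to the set $T$ and
the braid $\phi_S$.

(ii) A braid on the interval slides through $\beta$, and $\beta$ acts bijectively.
If $u=wvw'$, then $u_S$ is obtained by pulling $v_S$ over $w$.

(iii) By (i) we may first pull $T\cup Y\cup T'$ to the front. By (ii), the braid
$c_{k,l}$ on the interval $Y$ then fixes the word. Apply (i) to this braid and the
set $T\cup Y''\cup T'$.
\end{proof}

The relations between strands introduced below all say that a certain braid fixes
a certain restriction. By the lemma, such a relation can be tested in any factor
or restriction containing the strands concerned, and it persists when that factor
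is moved as one strand. We use these two facts without further comment.

\section{Cables}

A \emph{cable} of size $k$ in a core word $u$ is a set of $k$ strands. Cables
$z<z'$ of size $k$ are \emph{parallel}, written $z\parallel z'$, if $c_{k,k}$
fixes $u_{z\cup z'}$. A strand $x>z$ \emph{follows} $z$ if $c_{1,k}$ fixes
$u_{z\cup x}$.

\begin{lemma}\label{lem:parallel}
Let all cables have size $k$.
\begin{itemize}
\item[(i)] On a family $z_1<\dots<z_l$, being equal or parallel is an equivalence
relation. The restriction to a subfamily, together with given strands to the left
or right of the whole family, depends only on the sequence of classes of its
members.
\item[(ii)] If $x$ follows $z$, then $u_{T\cup y}=u_{T\cup x}$ for all $y\in z$
and all $T<z$.
\item[(iii)] If every strand of $z'$ follows $z$, then $c_{1,k}$ fixes every
factor of length $k+1$ of $u_{z\cup z'}$, and $z\parallel z'$.
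\item[(iv)] If $z<z'<x$, then any two of the statements ``$z\parallel z'$'',
``$x$ follows $z$'', ``$x$ follows $z'$'' imply the third.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Restrict to three cables. The three possible parallelisms say that the
stabilizer contains $\kappa_1$, $\kappa_2$ and
$\kappa_2^{-1}\kappa_1\kappa_2=\kappa_1\kappa_2\kappa_1^{-1}$, respectively. Any
two of them imply the third. By Lemma \ref{lem:restrict}(iii), a member of a
subfamily can be replaced by a parallel cable if no other member lies between
them. Such steps lead to the leftmost subfamily with the given sequence of classes.

(ii) Write $z\cup x=\{y_1<\dots<y_{k+1}\}$. By Lemma \ref{lem:restrict}(iii), the
sets $T\cup\{y_1,\dots,y_k\}$ and $T\cup\{y_2,\dots,y_{k+1}\}$ have the same
restriction. Restricting further gives $u_{T\cup y_i}=u_{T\cup y_{i+1}}$.

(iii) Number the strands of $z\cup z'$ from $1$ to $2k$, and put
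$W_i=\{i,\dots,i+k-1\}$. If all strands $j\ge i+k$ follow $W_i$, then all strands
$j>i+k$ follow $W_{i+1}$, by Lemma \ref{lem:restrict}(iii). Induction gives the
first claim. The braid $c_{k,k}$ is a product of shifted copies of $c_{1,k}$,
which gives the second.

(iv) If $z\parallel z'$, then $u_{z\cup x}=u_{z'\cup x}$. If $x$ follows both
cables, then every strand of $z'$ follows $z$ by (ii), and (iii) applies.
\end{proof}

Put $N_0=|X|!$. A \emph{run} is a set $A$ of more than $N_0$ strands such that
$c_{1,N_0}$ fixes $u_S$ for every $S\subseteq A$ of size $N_0+1$. If $d$ divides
$k$, then $c_{1,k}$ is a product of shifted copies of $c_{1,d}$. So, within a run,
a strand follows every cable on its left whose size is divisible by $N_0$.

\begin{lemma}\label{lem:ramsey}
For every $l$ there is a number $f(l)$, depending only on $l$ and $|X|$, such that
any $f(l)$ strands of a core word contain a run of size at least $l$.
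\end{lemma}

\begin{proof}
Let $k=|X|+1$. By Ramsey's theorem, any sufficiently large set of strands contains
a set $A$ of size $\max(l,N_0+1)$ such that $u_S$ depends only on $|S|$, for
$S\subseteq A$ with $|S|\le k$. Let $w$ be this restriction for $|S|=k$. The $k$
words $\sigma_{k-1}\cdots\sigma_iw$, $1\le i\le k$, have the same first $k-1$
letters. Hence two of them coincide, say for $i<j$, and $\sigma_{j-1}\cdots\sigma_i$
fixes $w$. With $d=j-i$, it follows that $c_{1,d}$ fixes the restriction to one,
and hence to every, subset of $A$ of size $d+1$. As $d$ divides $N_0$, the set $A$
is a run.
\end{proof}

We fix the constants $s=f(1)$ and $N=s!\,N_0$. \emph{From now on cables have size
$N$.}

\begin{lemma}\label{lem:bound}
Let $z_1<x_1<\dots<z_s<x_s$, where the strand $x_i$ follows the cable $z_i$. Then
two of the cables are parallel.
\end{lemma}

\begin{proof}
The strands $x_1,\dots,x_s$ contain a run. Let $x_i<x_j$ be its first two strands.
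Lemma \ref{lem:parallel}(ii), for size $N_0$, gives
$u_{z_i\cup x_j}=u_{z_i\cup x_i}$. So $x_j$ follows both $z_i$ and $z_j$, and
Lemma \ref{lem:parallel}(iv) applies.
\end{proof}

A \emph{bundle} is a family of cables $z_1<\dots<z_l$ in which every strand of
$z_j$ follows $z_i$ whenever $i<j$. Its cables are mutually parallel. We say that
cables $z<z'$ \emph{commute} if $c_{N,N}^2$ fixes $u_{z\cup z'}$.

\begin{lemma}\label{lem:commute}
There is a constant $m\ge5$ such that, if $F<F'$ are bundles of at least $m$
cables each, then every cable of $F$ commutes with every cable of $F'$.
\end{lemma}

\begin{proof}
We first consider a core word $AA'$ whose two factors are runs, each cut into
consecutive cables. Only these cables are used in (a) and (b).

(a) Let $h$ be a positive multiple of $s!$. Suppose that $A$ has at least $2(h+1)$
cables and that $A'$ has at least $hN_0$ strands. Cut $A'$ into consecutive blocks
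$Y_1,Y_2,\dots$ of size $N_0$; they are mutually parallel. For $1\le d\le h$, let
$P(d)$ be the following statement: in the restriction to two cables $z<z'$ of $A$
and $d$ blocks, $z$ and $z'$ remain parallel when the blocks are pulled over $z'$.
By Lemma \ref{lem:parallel}(i), this does not depend on the choices. We claim that
$P(h)$ holds.

Choose cables and strands $z_0<x_0<\dots<z_h<x_h$ in $A$, and restrict to these
and to $Y_1,\dots,Y_h$. Pull $Y_1,\dots,Y_h$ in turn to the left, to reach the
arrangement
\[
z_0x_0\,Y_1\,z_1x_1\,Y_2\cdots Y_h\,z_hx_h .
\]
Here $z_0\parallel z_j$ is equivalent to $P(j)$, by Lemma \ref{lem:restrict}(i).
More generally, $z_i\parallel z_j$ is equivalent to $P(j-i)$. Indeed, the factor
$Y_1\cdots Y_h$ is initially fixed by $c_{(h-i)N_0,iN_0}$. So pulling its first
$i$ blocks over $z_ix_i\cdots z_hx_h$ gives the same word as pulling its last $i$
blocks over $z_ix_i\cdots z_hx_hY_1\cdots Y_{h-i}$. After the first $i$ pulls, the
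suffix starting with $z_i$ therefore has the stabilizer that this last factor had
initially, and we are back in the case $i=0$.

Each $x_i$ still follows $z_i$. Lemma \ref{lem:bound} thus gives $P(d)$ for some
$d<s$. As $d$ divides $h$, we get $z_0\parallel z_d\parallel\dots\parallel z_h$,
which proves $P(h)$.

(b) Let $A=A_1A_2$ and $A'=A_1'z'$, where $z'$ is a cable, $A_2$ and $A_1'$ have
$l=2(s!+1)$ cables each, and $A_1$ has $2(l\,s!+1)$ cables. Pull $A_1'$ over $A_2$
to get $A_1A_1'A_2z'$. By (a) with $h=l\,s!$, the cables of $A_1$ and $A_2$ still
lie in one parallel class $p$. Those of $A_1'$, and $z'$, lie in one class $q$.

Apply (a) with $h=s!$ to the factors $A_1A_1'$ and $A_1'A_2$. It shows that, in a
restriction with class sequence $ppq$ or $qqp$, the first two cables remain
parallel when the third is pulled over the second. Now apply $c_{N,N}$ twice to
the last two cables of the word. The prefix before them is unchanged and contains
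the sequences $ppq$ and $qqp$. Hence each time the lower cable keeps its class,
and so does the upper one by Lemma \ref{lem:restrict}(i). Both before and after
$c_{N,N}^2$, the restriction to the last two cables therefore equals the
restriction to a cable of $A_1$ and a cable of $A_1'$. So the latter two cables
commute, and they did so already in $AA'$.

(c) Let $y,y'$ be the first cables of $F,F'$. If $m$ is large enough, the
remaining strands of $F$ and $F'$ contain runs $A$ and $A'$ of the sizes used in
(b). Their cables are parallel to $y$ and $y'$, respectively, by Lemma
\ref{lem:parallel}(iii). By (b) and Lemma \ref{lem:parallel}(i), $y$ and $y'$
commute, and then so do all the required pairs.
\end{proof}

\section{Construction of the colouring}

\subsection{References}

A \emph{reference} is a core word $G$, cut into consecutive cables, in which any
two cables commute and each parallel class is a bundle of at least four cables.
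The parallel classes are called \emph{types}, and $R$ denotes the set of types. A
\emph{cabled braid} on $G$ is one that treats each cable as one strand.

\begin{lemma}\label{lem:reference}
Let $Gv$ be a core word, where $G$ is a reference.
\begin{itemize}
\item[(i)] A cabled braid turns $G$ into a reference, in which the cables keep
their types. The result depends only on the new sequence of types.
\item[(ii)] Let $T$ be a set of strands of $v$. Permute the cables of $G$ as in
(i), and restrict to cables of types $p_1,\dots,p_k$, in this order, together with
$T$. This restriction, denoted by $\br{p_1\cdots p_k\,|\,T}$, and its cofactor do
not depend on the choices.
\item[(iii)] If $Gz$ or $zG$ is a core word and the cable $z$ is parallel to a
cable of $G$, then this word is a reference with the same types.
\item[(iv)] $|R|<s$.
\end{itemize}
\end{lemma}

\begin{proof}
For a pair $S$ of cables, consider the cabled braid $\phi_S^{-1}c_{N,N}\phi_S$. It
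transposes the two cables, and it fixes $G$ exactly when they are parallel. The
squares of these braids fix $G$, and they are the standard generators of the pure
cabled braid group. This normal subgroup therefore acts trivially on the orbit of
$G$. So cabled braids act through the symmetric group, and two cables are parallel
exactly when their transposition fixes the word. This proves (i), apart from the
bundle condition.

Two choices in (ii) are related by a cabled braid in which the chosen cables pass
over the others and do not cross each other. So (ii) follows from Lemma
\ref{lem:restrict}(i). The bundle condition is a property of the words $\br{pp}$,
which completes (i).

For (iii), move a cable $y\parallel z$ of $G$ over the other cables until it is
next to $z$. It remains parallel to $z$. By Lemma \ref{lem:restrict}(iii), $z$
commutes with the other cables because $y$ does. The first paragraph now applies
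to the enlarged word, so we may move $y$ back. The bundle condition can again be
tested on cables of $G$.

For (iv), sort the cables by type and apply Lemma \ref{lem:bound}.
\end{proof}

We call the words $\br{p_1\cdots p_k\,|\,T}$ \emph{brackets}, and omit $T$ when it
is empty. To \emph{release} the last cable of $G$ is to regard it as part of $v$;
the reverse step is to \emph{adjoin} a cable. Neither changes a bracket that is
defined before and after. The definitions that follow use at most three cables of
$G$, so they remain valid after one cable is released.

\subsection{The natural colouring}

Let $Gv$ be as above. A cable in $v$ has \emph{type} $p$ if it is parallel to the
cables of type $p$ in $G$, and a strand of $v$ has \emph{type} $p$ if it follows
them. By Lemma \ref{lem:parallel}, types are unique when they exist, and $N$
strands of type $p$ form a cable of type $p$. We write $\tau_x$ for the type of a
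strand $x$, and $\tau_x=*$ if it has none.

For a strand $x$ of $v$, put $\pi_x(p)=q$ if the two cables of $\br{qp\,|\,x}$ are
parallel after $x$ has been pulled over the second one. This defines an injective
partial map on $R$. It is single-valued by transitivity of parallelism, applied
after pulling $x$ over the last cable of $\br{qq'p\,|\,x}$. For injectivity, pull
$x$ over the last two cables of $\br{qpp'\,|\,x}$: if both become parallel to the
first, they are parallel to each other, so $p=p'$.

If a cable $y$ of type $p$ in $v$ is an interval and $x$ is the next strand, then
$\br{q\,|\,y\cup x}=\br{qp\,|\,x}$ by Lemma \ref{lem:restrict}(iii). Hence
\begin{equation}\label{eq:under}
\text{$y$ has type $q$ after $x$ is pulled over it}\iff\pi_x(p)=q .
\end{equation}

If $x$ has type $p$, then $\br{qq'\,|\,x}$ is determined by $\br{qq'p}$, by Lemma
\ref{lem:parallel}(ii). So all strands of type $p$, including those of a released
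cable, have the same partial map, which we denote by $\pi_p$. We call $Gv$
\emph{closed} if all $\pi_x$ and all $\pi_p$ are defined everywhere, and hence are
permutations.

A \emph{colouring} of a word by a set $R$, with $|R|<s$, assigns to each strand a
\emph{colour} $(\pi,\tau)\in\Sym(R)\times(R\cup\{*\})$. Braids act on colourings
by the usual rule for racks: $\sigma_i$ replaces the colours in positions $i,i+1$
according to
\begin{equation}\label{eq:rack}
\big((\pi,\tau),(\pi',\tau')\big)\longmapsto
\big((\pi',\tau'),(\pi'\pi\pi'^{-1},\pi'(\tau))\big),
\end{equation}
where $\pi'(*)=*$. The \emph{natural colouring} of a closed word $Gv$ gives a
strand $x$ of $v$ the colour $(\pi_x,\tau_x)$, and gives the strands in a cable of
$G$ of type $p$ the colour $(\pi_p,p)$.

A set of strands is \emph{monochrome} if its strands have the same colour. Since
$\pi^N=1$ for all $\pi\in\Sym(R)$, a monochrome cable that is treated as one
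strand is \emph{transparent}: whatever passes under it keeps its colour.

\begin{lemma}\label{lem:moves}
Each of the following operations takes a closed word $Gv$ with its natural
colouring to a closed word with its natural colouring:
\begin{itemize}
\item[(a)] applying a braid to $v$;
\item[(b)] applying a cabled braid to $G$;
\item[(c)] releasing a cable, provided four of its type remain, or adjoining the
first $N$ strands of $v$, provided they have a common type in $R$.
\end{itemize}
For distinct types $p_1,\dots,p_k$, these operations preserve
$\br{p_1\cdots p_k}$ and its cofactor.
\end{lemma}

\begin{proof}
The last claim and cases (b) and (c) follow from Lemma \ref{lem:reference} and
transparency. For (a) it suffices to consider a generator $\sigma_i$, which pulls
a strand $y$ over its left neighbour $x$. By Lemma \ref{lem:restrict}(i), only the
brackets of $x$ can change. Write $x'$ for this strand after the crossing.

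Restrict to $Gxy$ and release a cable $z$ of type $p$. Pulling $y$ over $x$ and
then over $z$ turns $zxy$ into $yzx'$. The second step does not change the
brackets of $x'$, and by \eqref{eq:under} it gives $z$ the type $\pi_y(p)$. The
factor $zx$ has moved as one strand, so $x'$ follows $z$ exactly when $x$ did.
Thus $\tau_{x'}=\pi_y(p)$ if and only if $\tau_x=p$.

Now pull $x'$ over $z$, obtaining $yx'z$. The same word arises from $zxy$ by first
pulling $x$ and $y$ over $z$, and then $y$ over $x$. So $z$ has type
$\pi_y\pi_x(p)$, and \eqref{eq:under} gives $\pi_{x'}(\pi_y(p))=\pi_y\pi_x(p)$.
As $p$ was arbitrary, the word stays closed and \eqref{eq:rack} holds.
\end{proof}

\subsection{Changing the reference}

Lemma \ref{lem:moves} says nothing about braids that tear the cables of $G$ apart.
We now deal with these.

For a coloured word, let $\Gamma\le\Sym(R)$ be the group generated by the
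permutations of all its strands. The \emph{weight} of a $\Gamma$-orbit in $R$ is
the number of strands whose type lies in it. Both $\Gamma$ and the weights are
invariant under braids. A set of strands is \emph{ample} if its permutations
generate a group with the same orbits as $\Gamma$. If a braid treats each of some
monochrome cables as one strand, then by transparency it preserves the group
generated by the remaining strands.

\begin{lemma}\label{lem:choice}
There is a constant $L$ for which the following holds. Consider a word with one or
two colourings; in the second case, ``monochrome'' and ``ample'' refer to both.
\begin{itemize}
\item[(i)] Suppose that some disjoint monochrome cables are intervals and that the
remaining strands are ample. Then a braid treating each cable as one strand brings
the cables to the front in any prescribed order, and changes the type of each (for
one of the colourings) to any prescribed type in the same orbit.
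\item[(ii)] Suppose that all weights are at least $L$. Let $D$ be a set of at most
$2smN$ strands, and take a list of at most $2sm$ orbits, with repetitions allowed.
Then there are strands and cables $x_1<z_1<x_2<z_2<\cdots$, one pair for each
entry of the list in some order, such that $x_i\cup z_i$ is monochrome, has its
type in the corresponding orbit, and spans an interval disjoint from $D$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A cable can pass over anything without changing any colour. If it passes to
the right under one of the remaining strands, the permutation of that strand is
applied to its type. Products of these permutations act transitively on each orbit.

(ii) The numbers of colours and of gaps of $D$ are bounded. So, for $L$ large,
each entry of the list has a monochrome set of $2sm(N+1)$ strands of suitable type
within one gap. Choose the set whose $(N+1)$-st strand is leftmost, and take its
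first $N+1$ strands as $x_1\cup z_1$. Remove from the other sets all strands up to
this position, at most $N+1$ from each, and repeat.
\end{proof}

In (ii), to \emph{gather} the cables means to pull the strands of each $z_i$ to
the left until they form an interval beginning at its first strand. Afterwards
$z_i$ still has the colour of $x_i$, so the strands outside the cables are ample.

For a given $R$, put $e=m|R|$ and fix a sequence
$\omega=(\omega_1,\dots,\omega_e)$ containing each type $m$ times. A coloured core
word is \emph{prepared} if it begins with $e$ consecutive monochrome cables of
types $\omega_1,\dots,\omega_e$ and the other strands are ample. A prepared word
is \emph{natural} if these cables form a reference with the indicated types, the
word is closed, and its colouring is the natural one.

\begin{theorem}\label{thm:stable}
Let $\mathcal O$ be a braid group orbit of coloured core words with all weights at
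least $L$. If one prepared word in $\mathcal O$ is natural, then all are. For
distinct types $p_1,\dots,p_k$, they all give the same bracket
$\br{p_1\cdots p_k}$, with the same cofactor.
\end{theorem}

\begin{proof}
Call a prepared word \emph{good} if it is natural and these brackets and cofactors
agree with those of the given word. We divide the proof into three steps.

(a) \emph{Suppose that a braid takes a good word to a prepared word, treats each
of the first $e$ cables as one strand, and returns each to its place. Then the
second word is good.}

Regard the cables as single strands. By Artin's combing, the braid is a product
$\gamma_1\cdots\gamma_e\gamma_0$, where $\gamma_0$ involves no cable and, for
$i\ge1$, $\gamma_i$ moves only the $i$-th cable and returns it to its place. By
transparency, only $\gamma_i$ can change the type of the $i$-th cable. Hence the
types form the sequence $\omega$ after each factor.

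The braid $\gamma_0$ is covered by Lemma \ref{lem:moves}(a). During $\gamma_i$,
the stationary cables contain each type at least $m-1\ge4$ times. The moving cable
crosses them by Lemma \ref{lem:moves}(b). When it enters the rest of the word we
release it and use Lemma \ref{lem:moves}(a), and when it comes back we adjoin it.
This proves (a).

A \emph{selection} in $u\in\mathcal O$ is a family $S$ of $e$ monochrome cables,
linearly ordered by $<$ and numbered in some way, such that the type of cable $i$
is in the orbit of $\omega_i$ and the remaining strands of $\phi_Su$ are ample. An
\emph{$S$-braid} is a braid treating each cable of $S$ as one strand. By Lemma
\ref{lem:choice}(i), some $S$-braid turns $\phi_Su$ into a prepared word with
cable $i$ in place $i$. By (a), either all the words so obtained are good, or none
is. In the first case we call $S$ good.

(b) \emph{If one selection in $u$ is good, then all are.}

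Let $S$ be a selection. Let $S'=(z_i)$ be given by Lemma \ref{lem:choice}(ii), for
a set $D$ containing $S$ and for the list of orbits of $\omega_1,\dots,\omega_e$.
Since $D$ may contain two given selections, it suffices to show that $S'$ is a
selection which is good exactly when $S$ is.

Let $g$ be the braid gathering $S'$, and put $u^*=\phi_Sgu$. As $g$ does not
involve $S$, the word $u^*$ is obtained from $\phi_Su$ by an $S$-braid. Both $u^*$
and $\phi_{S'}u$ are obtained from $gu$ by $S'$-braids. In $u^*$, the cable $z_i$
has the colour of $x_i$, because the same strands of $S$ have passed over both.
The complement of $S$ in $u^*$ is ample, hence so is the complement of $S\cup S'$.
In particular, $S'$ is a selection.

By Lemma \ref{lem:choice}(i), a braid that is both an $S$-braid and an $S'$-braid
turns $u^*$ into $GG'v$, where $G$ consists of $S$, $G'$ consists of $S'$, and
both have type sequence $\omega$. This is a prepared word for $S$, and pulling
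$G'$ over $G$ gives a prepared word for $S'$. Suppose that one of the two is good.
By Lemma \ref{lem:moves}(c), its first $2e$ cables form a reference. Exchanging
the two halves preserves the type sequence, so it fixes the word and its natural
colouring. Thus the two prepared words are equal, which proves (b).

(c) Let $u\in\mathcal O$ and let $\sigma_j$ be a generator. Lemma
\ref{lem:choice}(ii) gives a selection $S$ in $u$ that avoids the strands $j$ and
$j+1$. Then $\phi_S\sigma_j=\sigma_{j'}\phi_S$, where $\sigma_{j'}$ does not
involve $S$. So $S$ is also a selection in $\sigma_ju$, and it is good in $u$
exactly when it is good in $\sigma_ju$. With (b), this shows that all selections
in all words of $\mathcal O$ are good. The first $e$ cables of a prepared word
form a selection, and the theorem follows.
\end{proof}

\subsection{The canonical colouring}

A colouring of a core word is \emph{admissible} if all its weights are at least
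$L$ and its orbit contains a natural prepared word. The colouring with
$R=\emptyset$ also counts as admissible. By Lemma \ref{lem:moves}(b), the choice
of $\omega$ is immaterial. By Theorem \ref{thm:stable}, an admissible colouring
has well-defined brackets of distinct types, with well-defined cofactors.

If $R'\subseteq R$ is a union of orbits, we can \emph{reduce} a colouring to $R'$
by restricting the permutations and replacing the other types by $*$. A reduction
of an admissible colouring is admissible, and it has the same brackets and
cofactors for types in $R'$. To see this, move the cables with types in $R'$ to
the front of a natural prepared word, and regard the others as part of $v$.

\begin{lemma}\label{lem:exist}
Let $l\ge L$. Every sufficiently long core word has an admissible colouring with
$R\ne\emptyset$ and all weights at least $l$.
\end{lemma}

\begin{proof}
Suppose that $Gv$ is not closed and that each type occurs at least $2k+1$ times in
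the reference $G$, where $k\ge m$. After releasing at most one cable, we find a
strand $x$ of $v$ and a type $p$ for which $\pi_x(p)$ is undefined. Arrange the
reference as $G'F$, where $F$ consists of $k$ cables of type $p$. Pull $x$ to the
front of $v$ and over $F$, and then pull $F$ over $x$. The new word begins with
$G'F$, where $F$ is still a bundle. By \eqref{eq:under}, its cables are parallel
to no cable of $G'$. By Lemma \ref{lem:commute}, $G'F$ is a reference with one
more type, and each type occurs at least $k$ times.

Pulling a long run to the front gives a reference with one type and as many cables
as we wish. The step above can be repeated fewer than $s$ times. So we reach a
closed word in which each type occurs more than $\max(l,m)$ times. Arrange the
first cables according to $\omega$ and release the rest. The strands outside the
reference then carry all the colours that occur, so they are ample.
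\end{proof}

\begin{lemma}\label{lem:amalgam}
Up to renaming types, any two admissible colourings of a core word are reductions
of a third one.
\end{lemma}

\begin{proof}
Let the colourings be $\chi,\chi'$, with non-empty sets of types $R,R'$. By Lemma
\ref{lem:choice} and gathering, some braid turns the word into $GG'v$ with the
following properties: all cables of $GG'$ are monochrome for both colourings, $v$
is ample for both, $GG'v$ is prepared for $\chi$, and pulling $G'$ over $G$ gives
a word prepared for $\chi'$. Both prepared words are natural, by Theorem
\ref{thm:stable}.

By Lemmas \ref{lem:commute} and \ref{lem:parallel}(i), $GG'$ is a reference. Its
set of types is a union $R\cup R'$, in which parallel types are identified. The
partial map of each strand permutes $R$, because the first prepared word is
closed, and it permutes $R'$, because the second one is. So the word is closed
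with respect to $GG'$, and its natural colouring reduces to $\chi$ and to $\chi'$.
Each of its orbits is an orbit of $\chi$ or of $\chi'$. Hence $v$ is ample and all
weights are at least $L$. Permuting the cables and releasing the superfluous ones
gives a natural prepared word.
\end{proof}

An admissible colouring with the largest possible number of types is called
\emph{canonical}. By Lemma \ref{lem:amalgam}, it is unique up to renaming types,
and every admissible colouring is a reduction of it.

\section{Normal forms for general solutions}

By Lemma \ref{lem:core}, we may speak of admissible and canonical colourings of an
element $a\in M$, meaning orbits of coloured core words that represent $a$. A
\emph{model} of such a colouring is a closed word $Gv$ which becomes a natural
prepared word of that orbit after permuting and releasing cables.

We name types by integers from $\{1,\dots,s\}$. If $J\subseteq R$ is a union of
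orbits, then $\br{J}_a$ denotes the bracket of the elements of $J$ in increasing
order. Listing $J$ in another order permutes the cables of this word and preserves
its cofactor. An orbit $O$ is \emph{active} if its weight is at least $L+N|O|$.
Finally, we write $Z\rightsquigarrow W$ if the words $Z,W$ have the same length
$k$ and $c_{k,k}$ fixes $ZW$.

\begin{lemma}\label{lem:peel}
\leavevmode
\begin{itemize}
\item[(i)] Let $Gv$ be a model of an admissible colouring of $b$, let $J$ be a
non-empty union of orbits, and let $Z\rightsquigarrow\br{J}_b$. Then $ZG$ is a
reference in which $Z$ has type sequence $J$, and $ZGv$ is a model of an
admissible colouring of $a=\bar Zb$ with the same types and orbits. The weight of
each orbit $O\subseteq J$ increases by $N|O|$, and the other weights are
unchanged. Moreover, $\br{I}_a=\lambda_Z(\br{I}_b)$ for every union of orbits $I$,
and $\br{J}_a=Z$ has cofactor $b$.
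\item[(ii)] Take an admissible colouring of $a$ and a non-empty union $J$ of
active orbits. Then this colouring arises as in (i), with $Z=\br{J}_a$.
\item[(iii)] In (i), the colouring of $a$ is canonical if and only if that of $b$ is.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may permute the cables so that $G$ begins with $WW'$, where both factors
have type sequence $J$. Then $W=\br{J}_b$, so $ZGv$ is a core word by Lemma
\ref{lem:extend}. By Lemma \ref{lem:restrict}(iii), its restrictions to $Z\cup W'$
and to $W\cup W'$ agree. Hence the $i$-th cable of $Z$ is parallel to the $i$-th
cable of $W'$. By Lemma \ref{lem:reference}(iii), applied repeatedly, $ZG$ is a
reference with the stated types.

Types and permutations can be computed in the factor $Gv$. So $ZGv$ is closed, the
old strands keep their colours, and no new colour appears. This gives the claims
on orbits and weights. Computing brackets with cables of $G$ gives
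$\br{I}_a=\lambda_Z(\br{I}_b)$, and computing $\br{J}_a$ with the cables of $Z$
gives the last claim.

(ii) Start with a natural prepared word $G_0v_0$ for $a$. Apply Lemma
\ref{lem:choice}(ii), with $D$ the set of strands of $G_0$, to the orbits of the
elements of $J$. Gather the cables, and use Lemma \ref{lem:choice}(i) inside $v_0$
to bring them to its front with type sequence $J$. The rest of $v_0$ is ample.
Adjoining these cables and permuting gives a model $ZGv$, where $Z$ has type
sequence $J$ and $G$ has type sequence $\omega$. The factor $Gv$ is a natural
prepared word. Its weights are at least $L$, since the orbits in $J$ are active.
If $G$ is permuted to begin with $W=\br{J}_b$, then $Z\rightsquigarrow W$ by Lemma
\ref{lem:reference}(i).

(iii) If the colouring of $b$ is a proper reduction of an admissible colouring,
apply (i) to the larger one. This gives an admissible colouring of $a$ with more
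types. The converse follows in the same way from (ii).
\end{proof}

\begin{proof}[Proof of Theorem A]
Call $a\in M$ \emph{small} if its canonical colouring has no active orbit. By
Lemma \ref{lem:exist} with $l=L+Ns$, there are only finitely many small elements.
If $a$ is not small, let $J$ be the union of the active orbits of its canonical
colouring, and let $a^-$ be the cofactor of $\br{J}_a$. By Theorem
\ref{thm:stable} and the uniqueness of the canonical colouring, $a^-$ depends only
on $a$. It is shorter than $a$.

Fix $b\in M$ and a model $Gv$ of a canonical colouring of $b$. Let $E(b)$ be the
set of pairs $(J,Z)$ such that $J$ is a non-empty union of orbits containing all
active orbits of $b$, and $Z\rightsquigarrow\br{J}_b$. We claim that
\begin{equation}\label{eq:bij}
E(b)\longrightarrow\{a\in M: a\text{ is not small and }a^-=b\},
\qquad (J,Z)\longmapsto\bar Zb,
\end{equation}
is a bijection.

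By Lemma \ref{lem:peel}(i) and (iii), $ZGv$ is a model of a canonical colouring of
$\bar Zb$ whose active orbits are exactly those in $J$. So the map is well
defined. It is surjective by Lemma \ref{lem:peel}(ii) and (iii): the colouring of
$b$ obtained there is canonical, so it agrees with the fixed one after renaming
types, and we reorder the cables of $Z$ accordingly.

Suppose that $(J,Z)$ and $(J',Z')$ have the same image. The two canonical
colourings of this image differ by a renaming that takes $J$ to $J'$. Hence $Z'$
is obtained from $Z$ by permuting cables. In the reference $Z'G$, the types of the
cables of $Z'$, determined by parallelism with $G$, are therefore the elements of
$J$ in the permuted order. By Lemma \ref{lem:peel}(i), they are also the elements
of $J'$ in increasing order. Thus $J=J'$, the permutation is trivial, and $Z=Z'$.
This proves the claim.

For each small element $b_0$, fix a model $w(b_0)$ of a canonical colouring (any
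core word representing $b_0$ if $R=\emptyset$). For the other elements use,
recursively, the models $ZGv$ given by \eqref{eq:bij}. Let $\theta(b)$ be the
following data: the set $R$, its partition into orbits, the set of active orbits,
and the map $I\mapsto\br{I}_b$. There are finitely many possibilities for
$\theta(b)$. The set $E(b)$ depends only on $\theta(b)$. By Lemma
\ref{lem:peel}(i), $\theta(\bar Zb)$ depends only on $\theta(b)$ and $(J,Z)$.

We thus obtain a finite directed graph $\Theta$ whose vertices are the values
$\theta(b)$, with an edge $\theta(b)\to\theta(\bar Zb)$ labelled $Z$ for each
$(J,Z)\in E(b)$. By \eqref{eq:bij}, the elements of $M$ correspond bijectively to
the pairs consisting of a small element $b_0$ and a path in $\Theta$ starting at
$\theta(b_0)$. If the path has labels $Z_1,\dots,Z_k$, the corresponding element
is represented by
\begin{equation}\label{eq:nf}
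Z_k\cdots Z_2Z_1\,w(b_0).
\end{equation}
These words form a regular language, recognized by reading the paths backwards.
Let $A(t)$ be the adjacency matrix of $\Theta$ in which an edge labelled $Z$ has
weight $t^{|Z|}$. Then
\[
\sum_n|M_n|t^n=\sum_{b_0\text{ small}}t^{|b_0|}\sum_{\theta}
\big((1-A(t))^{-1}\big)_{\theta(b_0),\theta}\,,
\]
which is a rational function.
\end{proof}

The normal forms also give an analogue of Shirshov's height theorem, with bundles
in the place of powers.

\begin{corollary}\label{cor:height}
Every element of $M$ is represented by a word $F_1\cdots F_lw$, where $l<s$, each
$F_i$ is a bundle of consecutive cables, and the length of $w$ is bounded by a
constant.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:peel}(i), the prefix $Z_k\cdots Z_1$ of \eqref{eq:nf} is part of
a reference. Sort its cables by type.
\end{proof}

\section{Growth of structure monoids}

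\subsection{The growth rate}

Since $|M_{n+n'}|\le|M_n|\,|M_{n'}|$, the limit of $|M_n|^{1/n}$ exists. We call it
the \emph{growth rate} of the solution. It is at least $1$. Recall that a path in
$\Lambda$ is a sequence of pairs $(x_i,y_i)$ with
\begin{equation}\label{eq:path}
r(y_i,x_{i+1})=(x_i,y_{i+1}).
\end{equation}

\begin{theorem}\label{thm:rate}
The growth rate of a finite solution equals $\spr(\Lambda)$.
\end{theorem}

\begin{proof}
Let $x_0x_1\cdots x_{n+N-1}$ be a bundle of consecutive cables. By Lemma
\ref{lem:parallel}(iii), $c_{1,N}$ fixes all its factors of length $N+1$. Hence
$c_{1,n}$ fixes $x_0\cdots x_n$. The letters $y_0=x_0,y_1,\dots,y_n$ on the lower
strand of this braid satisfy \eqref{eq:path}. So the bundle is determined by a
path of length $n$ in $\Lambda$ and $N-1$ further letters. By Corollary
\ref{cor:height}, $|M_n|=O\big(n^s(\spr(\Lambda)+\varepsilon)^n\big)$ for every
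$\varepsilon>0$.

For the converse, fix a vertex on a cycle of $\Lambda$, and an infinite path
starting there. Append this infinite path to an arbitrary closed path of length
$n$ at the same vertex, and write the result as $(x_i,y_i)_{i\ge0}$. By
\eqref{eq:path}, $\lambda_{y_i}(x_{i+1}\cdots x_{i+n})=x_i\cdots x_{i+n-1}$, and
therefore
\[
\lambda_{y_0\cdots y_{n-1}}(x_n\cdots x_{2n-1})=x_0\cdots x_{n-1}.
\]
The word $x_n\cdots x_{2n-1}$ does not depend on the closed path. So the class of
$y_0\cdots y_{n-1}$ in $M$ determines all the $x_i$, and then all the $y_i$ by
\eqref{eq:path}. Thus there are at most $|M_n|$ closed paths of length $n$ at each
vertex. The trace of the $n$-th power of the adjacency matrix is then at most
$|X|^2|M_n|$, so $\spr(\Lambda)$ does not exceed the growth rate.
\end{proof}

\begin{example}
Let $V$ be the vertex set of a finite directed graph, without multiple edges,
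which contains a cycle. On $X=V\sqcup\{0\}$ put $r(x,y)=(x,y)$ if $x\to y$ is an
edge, and $r(x,y)=(x,0)$ otherwise. Both sides of the Yang-Baxter equation fix
$(x,y,z)$ if $x\to y\to z$. They send it to $(x,y,0)$ if $x\to y$ is an edge and
$y\to z$ is not, and to $(x,0,0)$ in the remaining cases. So $r$ is a solution.

The cycles of $\Lambda$ lie on the diagonal. They are the cycles of the given
graph and a loop at $(0,0)$. With Theorem \ref{thm:rate}, this shows that the
growth rates of finite solutions are exactly the non-zero spectral radii of square
matrices with entries $0$ and $1$. For instance, $(1+\sqrt5)/2$ occurs for $|X|=3$.
\end{example}

\subsection{Polynomial growth}

Here a cycle is a closed path without repeated vertices, taken up to rotation. The
next theorem completes the proof of Theorem B.

\begin{theorem}\label{thm:dichotomy}
The following conditions are equivalent for a finite solution.
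\begin{itemize}
\item[(i)] Distinct cycles of $\Lambda$ have no common vertex.
\item[(ii)] The growth rate is $1$.
\item[(iii)] $M$ has no free submonoid of rank two.
\item[(iv)] $K[M]$ has finite Gelfand-Kirillov dimension.
\end{itemize}
In this case the dimension is a positive integer $d$, and $|M_0|+\dots+|M_n|$ lies
between two positive multiples of $n^d$ for $n\ge1$.
\end{theorem}

\begin{proof}
A strongly connected graph with at least one edge has spectral radius $1$ exactly
when it is a cycle. So (i) and (ii) are equivalent by Theorem \ref{thm:rate}.
Clearly (iv) implies (ii), and (ii) implies (iii).

Assume (iii). Suppose that a vertex $\theta(b)$ of $\Theta$ lies on two distinct
cycles, and let $\alpha,\beta$ be the products of their labels, read backwards
from this vertex. Different products of $\alpha$ and $\beta$ correspond to
different paths, so they give different elements when multiplied by $b$ on the
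right. Then $\bar\alpha,\bar\beta$ generate a free submonoid, a contradiction.

Hence the cycles of $\Theta$ are disjoint. As in Ufnarovskii's criterion
\cite{Uf}, a path is now determined by one of finitely many routes and by the
number of turns it makes around each cycle on that route. So the number of words
\eqref{eq:nf} of length at most $n$ has order $n^d$, where $d$ is the largest
number of cycles met by a path. As $M$ is infinite, $d\ge1$.
\end{proof}

A solution is left non-degenerate exactly when every vertex of $\Lambda$ has one
outgoing edge. Condition (i) is then automatic, which recovers the known
finiteness of the dimension in that case. The authors of \cite{CJKV} ask when a
structure algebra is Noetherian. We get a necessary condition for all finite
solutions.

\begin{corollary}
Let $(X,r)$ be a finite solution. If $K[M]$ is left Noetherian, right Noetherian
or PI, then distinct cycles of $\Lambda$ are disjoint and the Gelfand-Kirillov
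dimension of $K[M]$ is an integer.
\end{corollary}

\begin{proof}
A PI algebra has no free subalgebra of rank two, so condition (iii) holds. By
Stephenson and Zhang \cite{SZ}, a left or right Noetherian $\mathbb N$-graded
algebra with finite-dimensional components has subexponential growth, so
condition (ii) holds.
\end{proof}

\subsection{Solutions obtained from skew lattices}

Following \cite{CV}, a skew lattice $(S,\land,\lor)$ is a \emph{strong distributive
solution} if $r(x,y)=(x\land y,x\lor y)$ is a solution. We use the standard facts
collected in \cite[Section 1]{CV}. The relation $x\preceq y$, defined by
$x\land y\land x=x$, is a preorder. Green's relation $x\,\mathcal L\,y$ means
$x\land y=x$ and $y\land x=y$. A skew lattice is right handed exactly when all its
$\mathcal L$-classes are singletons.

\begin{corollary}
The growth rate of a finite strong distributive solution $S$ is the largest size
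of an $\mathcal L$-class of $S$. In particular, its structure algebra has finite
Gelfand-Kirillov dimension if and only if $S$ is right handed.
\end{corollary}

\begin{proof}
Let $l$ be this largest size. An edge $(x,y)\to(x',y')$ of $\Lambda$ satisfies
$x=y\land x'$ and $y'=y\lor x'$. So $x\land x'=x$, and $x\preceq x'$. If the edge
lies on a cycle, then also $x'\preceq x$. Hence $x'=x'\land x\land x'=x'\land x$,
that is, $x\,\mathcal L\,x'$. Each vertex thus has at most $l$ outgoing edges on
cycles, and $\spr(\Lambda)\le l$.

Conversely, $x\land x'=x$ implies $x\lor x'=x'$, so $r$ is the identity on pairs
from one $\mathcal L$-class. The corresponding diagonal vertices span a complete
graph with loops, and $\spr(\Lambda)\ge l$. Now apply Theorems \ref{thm:rate} and
\ref{thm:dichotomy}.
\end{proof}

\end{document}
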